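\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Grif}{Grif}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Cotor}{Cotor}
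\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[The integral cycle map of a toric variety]{The orbit spectral sequence and the integral cycle map of a toric variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14M25, 55T05, 14C25. Secondary: 57S12, 55T20}
\keywords{toric varieties, polyhedral products, spectral sequences, Chow groups, cycle map, piecewise polynomials}

\begin{abstract}
The cones of a fan filter a toric variety, as the faces of a simplicial complex filter a polyhedral product. The resulting spectral sequence is known to degenerate at $E^2$ over $\Q$, and over $\Z$ for smooth varieties. It is shown here that it does not degenerate over $\Z$ in general, and the failure is measured exactly. The results fall into three parts.
\begin{enumerate}
\item On $q$-dimensional cycles, the cycle map of any toric variety is split injective up to the factor $q!$.
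\item Every finite abelian group killed by $q!$ occurs inside the kernel of this map for some projective toric orbifold. So toric varieties can have nonzero Griffiths groups.
\item Every such group also occurs inside the cokernel, taken modulo torsion. So algebraic cycles need not generate the homology of a projective toric orbifold, even modulo torsion.
\end{enumerate}
The examples are built from finite quotients of polyhedral products.
\end{abstract}

\maketitle

\section{\bf Introduction}

Bahri, Bendersky, Cohen and Gitler \cite{bbcg} compute the cohomology of a polyhedral product by filtering it one face at a time. Under their freeness hypothesis, all differentials come from the coboundary maps of the individual pairs through the Leibniz rule. For the pair $(\C,\C^*)$ the polyhedral product is a smooth toric variety, and the filtration by faces is a filtration by orbits.

Every toric variety $X$ has a filtration by orbits. The $E^2$ term of its spectral sequence is read off from the fan by linear algebra, and it contains the Chow groups of $X$. This article concerns two questions about it.
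\begin{enumerate}
\item Does the $E^2$ term compute the integral Borel--Moore homology of $X$?
\item Do the Chow groups of $X$ inject into that homology?
\end{enumerate}

The spectral sequence was studied in the theses of Fischli \cite{fischli} and Jordan \cite{jordan}. Both answers are positive for smooth complete varieties \cite{danilov}. Totaro \cite{totaro.linear} showed that they are positive for all toric varieties after tensoring with $\Q$, and Franz \cite{franz.integral} showed that they are positive over $\Z$ for all smooth toric varieties. To the author's knowledge the integral questions have remained open in the singular case; see \cite{franz.integral,bfmh,totaro.linear}. For toric orbifolds, conditions which exclude torsion are given in \cite{bss}. The mod $2$ spectral sequence of a \emph{real} toric variety, which is a different object, need not degenerate \cite{hower}.

Both questions are answered here in the negative, at every prime, by projective toric orbifolds. The obstruction has an exact size: it is $q!$ for cycles of dimension $q$. This number enters because a $q$-cube is the union of $q!$ unimodular simplices.

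It is known that the chain complex of a torus does not split naturally into its homology groups. This is the source of the differentials for semidirect products found in \cite{cv,totaro.semi}; see also \cite{petrov}. Those examples depend on monodromy, and a toric variety has none, since its orbits are all quotients of one torus. The main work below is to transfer an arbitrary diagram of tori into a fan. The last step replaces a classifying space by an algebraic approximation, as in \cite{ah,totaro.cycles}.

\section{\bf Definitions and the main theorems}\label{sec:main}

A \emph{lattice} is a finitely generated free abelian group. The exterior and divided powers of a torsion-free abelian group $V$ are written $\Lambda^jV$ and $\Gamma^jV$. If $V$ is a lattice and $A$ is an abelian group, then $\Hom(\Gamma^jV,A)=\Sym^j(V^*)\otimes A$. Homology has integer coefficients unless others are named.

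\begin{defin}
Let $\Sigma$ be a fan in a lattice $N$, with dual lattice $M$.
\begin{enumerate}
\item $X_\Sigma$ is the complex toric variety of $\Sigma$, and $T=N_\R/N$ is its compact torus. It is a \emph{toric orbifold} if $\Sigma$ is simplicial.
\item For $\sigma\in\Sigma$, let $N_\sigma$ be the set of lattice points in the linear span of $\sigma$. Let $T_\sigma\subset T$ be the corresponding subtorus and $\sigma^\perp\subset M$ the annihilator.
\item The codimension of $\sigma$ is $c(\sigma)$. The orbit closure $V(\sigma)$ has complex dimension $c(\sigma)$.
\item A \emph{piecewise polynomial} of degree $q$ with values in $A$ is a homomorphism
$$\varphi:\colim_{\sigma\in\Sigma}\Gamma^qN_\sigma\to A.$$
Equivalently, it is a family $\varphi_\sigma\in\Sym^q(N_\sigma^*)\otimes A$ which is compatible with restriction to faces.
\end{enumerate}
\end{defin}

\begin{defin}
For a simplicial complex $\cK$ on a finite set $J$, the polyhedral product $Z(\cK;(\C,\C^*))$ is the set of points of $\C^J$ whose vanishing coordinates form a simplex of $\cK$. It is the toric variety whose fan consists of the coordinate cones in $\Z^J$ indexed by $\cK$.
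\end{defin}

Filter $X=X_\Sigma$ by the complex dimension $s$ of its orbits. This gives the \emph{orbit spectral sequence}
\begin{equation}\label{eq:ss}
E^1_{s,j}=\bigoplus_{c(\sigma)=s}\Lambda^j(N/N_\sigma)\ \Longrightarrow\ H^{\BM}_{s+j}(X).
\end{equation}
Its terms vanish for $j>s$.

The Chow group $\CH_q(X)$ is generated by the invariant subvarieties of dimension $q$. The relations are the divisors of characters on the invariant subvarieties of dimension $q+1$ \cite{fmss,fs}. In other words $\CH_q(X)=E^2_{q,q}$, and the cycle map
$$\cl:\CH_q(X)\to H^{\BM}_{2q}(X)$$
is the edge map of \eqref{eq:ss} \cite{jordan,totaro.linear}. Its kernel consists of the classes which are hit by higher differentials.

\begin{defin}
Let $\Grif_q(X)$ be the kernel of $\cl$. Let $\Def_q(X)$ be the torsion subgroup of
$$H^{\BM}_{2q}(X)\big/\big(\cl(\CH_q(X))+\text{torsion}\big).$$
\end{defin}

The classes algebraically equivalent to zero form a divisible subgroup of the finitely generated group $\CH_q(X)$, so they vanish. Thus $\Grif_q(X)$ is the Griffiths group. For a complete toric orbifold, $\cl$ is a rational isomorphism \cite{danilov}. In that case $\Def_q(X)$ is the whole quotient above, and it measures the failure of the integral Hodge conjecture for homology modulo torsion.

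The upper bound is elementary, and is stated first.

\begin{thm}\label{thm:upper}
Let $X$ be a toric variety. There is a homomorphism
$$\rho:H^{\BM}_{2q}(X)\to\CH_q(X)\qquad\text{with}\qquad \rho\circ\cl=q!.$$
The groups $\Grif_q(X)$ and $\Def_q(X)$ are finite and killed by $q!$. Every class in $E^2_{s,j}$ which is hit by a higher differential is killed by $j!$.
\end{thm}

The main theorem says that there is no further restriction on the subgroups of these two groups.

\begin{thm}\label{thm:main}
Let $q\ge2$, and let $G$ be a finite abelian group. The following are equivalent.
\begin{enumerate}
\item $G$ is killed by $q!$.
\item $G$ embeds in $\Grif_q(Y)$ for some projective toric orbifold $Y$.
\item $G$ embeds in $\Def_q(Y)$ for some projective toric orbifold $Y$.
\end{enumerate}
\end{thm}

For example, some projective toric orbifold carries a $2$-cycle which is homologous to zero but is not algebraically equivalent to zero. Two corollaries follow.

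\begin{cor}\label{cor:ss}
For each $q\ge2$ there is a projective toric orbifold $Y$ for which the torsion subgroup of $H_{2q}(Y)$ is strictly smaller than that of $\bigoplus_sE^2_{s,2q-s}$. For each prime $p$ there is a projective toric orbifold whose orbit spectral sequence with coefficients in $\F_p$ does not degenerate at $E^2$.
\end{cor}

Integral piecewise polynomials form the equivariant Chow cohomology ring of $X_\Sigma$ \cite{payne}. They also form its equivariant cohomology ring when the odd cohomology vanishes \cite{bfr}. In general an equivariant class restricts on the orbits to a piecewise polynomial, and the converse holds only up to a factor.

\begin{cor}\label{cor:pp}
Let $\varphi$ be an integral piecewise polynomial of degree $q\ge2$ on a complete fan $\Sigma$. Then $q!\,\varphi$ is the restriction of a class in $H_T^{2q}(X_\Sigma)$. There are a projective simplicial $\Sigma$ and a $\varphi$ for which no smaller positive multiple is such a restriction.
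\end{cor}

Theorem \ref{thm:upper} is proved in Section \ref{sec:upper}. The examples are constructed in Sections \ref{sec:universal}--\ref{sec:fans}, and the remaining proofs are completed in Section \ref{sec:chow}.

\section{\bf The spectral sequence and the factor $q!$}\label{sec:upper}

This section gives a chain model for \eqref{eq:ss} and compares it with its $E^1$ term.

For a lattice $L$, let $BL$ be the nerve of $L$, with $j$-simplices $[a_1|\cdots|a_j]$. Sending such a simplex to the affine simplex with vertices $0,a_1,a_1+a_2,\ldots$ defines a natural weak equivalence from $BL$ to the singular complex of the torus $L_\R/L$. We have $H_j(BL)=\Lambda^jL$, where $a_1\wedge\cdots\wedge a_j$ is represented by the shuffle product
\begin{equation}\label{eq:shuffle}
\sum_{\pi}\operatorname{sgn}(\pi)\,[a_{\pi(1)}|\cdots|a_{\pi(j)}].
\end{equation}
The following lemma is classical.

\begin{lem}\label{lem:alt}
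The formula $\alpha[a_1|\cdots|a_j]=a_1\wedge\cdots\wedge a_j$ defines a natural chain map from $C_*(BL)$ to $\Lambda^*L$ with the zero differential. On $H_j$ it is multiplication by $j!$.
\end{lem}

\begin{proof}
Let $b_i$ be the wedge of $a_0,\ldots,a_j$ with $a_i$ omitted. Then
$$\alpha\,\partial[a_0|\cdots|a_j]=b_0+\sum_{i=1}^j(-1)^i(b_{i-1}+b_i)+(-1)^{j+1}b_j=0.$$
The second claim follows from \eqref{eq:shuffle}.
\end{proof}

For a complete fan there is a $T$-equivariant homeomorphism
\begin{equation}\label{eq:hocolim}
X_\Sigma\cong\operatorname*{hocolim}_{\sigma\in\Sigma}\,T/T_\sigma ,
\end{equation}
under which $V(\sigma)$ is the part indexed by the cones containing $\sigma$ \cite{wzz,franz.describing}. The order complex of those cones is a ball $P_\sigma$ of dimension $c(\sigma)$. These balls are the cells of the regular cell complex dual to $\Sigma$.

\begin{lem}\label{lem:model}
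For any fan $\Sigma$, the spectral sequence \eqref{eq:ss} is that of the complex
$$\bigoplus_{\sigma\in\Sigma}[P_\sigma]\otimes C_*\big(B(N/N_\sigma)\big),$$
filtered by $c(\sigma)$. Here $[P_\sigma]$ has degree $c(\sigma)$. The differential combines that of the nerves with the projections $N/N_\sigma\to N/N_\tau$, weighted by the incidence numbers of the cells.
\end{lem}

\begin{proof}
Suppose first that $\Sigma$ is complete. Send $[P_\sigma]$ to the fundamental chain of the order complex $P_\sigma$. This maps the displayed complex into the standard double complex of the homotopy colimit \eqref{eq:hocolim}. The map preserves the filtrations and is a quasi-isomorphism on each filtration quotient.

A general $\Sigma$ is a subfan of a complete fan $\overline\Sigma$ \cite{sumihiro}. The Borel--Moore homology of $X_\Sigma$ is the homology of $X_{\overline\Sigma}$ relative to the complement of $X_\Sigma$. So one divides by the summands for the cones outside $\Sigma$.
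\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Apply $\alpha$ to each summand in Lemma \ref{lem:model}. The result is a filtered chain map to the complex $(E^1,d^1)$. The target is the direct sum of its rows, so its own spectral sequence degenerates at $E^2$. The induced map on $E^2_{s,j}$ is multiplication by $j!$, and it must annihilate every class hit by a higher differential. This proves the last assertion.

Let $\rho$ be the component of the induced map on $H^{\BM}_{2q}(X)$ which lands in $E^2_{q,q}$. The class $\cl(z)$ is represented by a cycle of filtration $q$ whose leading term represents $z$. Terms of lower filtration lie in rows $j>q$. Hence $\rho\cl(z)=q!\,z$, and $\Grif_q(X)$ is killed by $q!$.

If $mw=\cl(z)$ with $m>0$, then $m\cl(\rho w)=q!\cl(z)=m\,q!\,w$. So $q!\,w-\cl(\rho w)$ is torsion, and $\Def_q(X)$ is killed by $q!$. Both groups are finitely generated, hence finite.
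\end{proof}

\section{\bf A universal diagram of tori}\label{sec:universal}

The aim here is to realize the factor $q!$ in a diagram of tori with arbitrary homomorphisms. From now until the end of Section \ref{sec:fans}, fix $q\ge2$ and an abelian group $A$ of one of two kinds:
\begin{enumerate}
\item[(F)] $A$ is finite and killed by $q!$;
\item[(L)] $A$ is a lattice.
\end{enumerate}

For a torsion-free abelian group $V$, let $C(V)$ and $D(V)$ be the reduced chain complexes of $BV=K(V,1)$ and $B(BV)=K(V,2)$. They are functors of $V$, and they are natural summands of the unreduced complexes. Their nonzero homology groups are
$$H_jC(V)=\Lambda^jV,\qquad H_{2j}D(V)=\Gamma^jV\qquad(j\ge1).$$

Let $F$ be a functor from a small category $\cP$ to chain complexes. Write $\HH_*(\cP;F)$ for the homology of its homotopy colimit. The truncation triangle $\tau_{\ge d}F\to F\to\tau_{<d}F$ gives an exact sequence
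\begin{equation}\label{eq:edge}
\HH_{d+1}(\cP;\tau_{<d}F)\xrightarrow{\ \partial\ }\colim_{\cP}H_dF\xrightarrow{\ e\ }\HH_d(\cP;F).
\end{equation}

\begin{defin}
A \emph{marked diagram} of degree $d$ is a triple $(\cP,F,\varphi)$, where $\varphi:\colim_\cP H_dF\to A$ is a homomorphism.
\begin{enumerate}
\item In case (F) it is \emph{critical} if $\varphi\partial$ maps the torsion subgroup of $\HH_{d+1}(\cP;\tau_{<d}F)$ onto $A$. It is \emph{weakly critical} if $\varphi(\ker e)=A$.
\item In case (L) both terms mean that $\varphi$ maps the subgroup $e^{-1}\big(q!\,\HH_d(\cP;F)\big)$ onto $A$.
\end{enumerate}
\end{defin}

A critical diagram is weakly critical. The torsion condition will be needed only to make the final fan simplicial.

\begin{lem}\label{lem:formal}
The following hold for each of the two properties.
\begin{enumerate}
\item Suppose that the sequence \eqref{eq:edge} of one marked diagram maps to that of a second, compatibly with the markings. If the first has the property, so does the second.
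\item The property is preserved by restriction along a homotopy final functor.
\item Suppose that $\cP$ is a filtered union of subcategories, or that $F$ is a filtered colimit of functors. If the diagram has the property, so does some stage.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate. A homotopy final functor induces an isomorphism of the sequences \eqref{eq:edge}, which gives (2). The three groups in \eqref{eq:edge} commute with the colimits in (3). Since $A$ is finitely generated, the property involves only finitely many elements and relations.
\end{proof}

\begin{prop}\label{prop:universal}
There are a finite poset $\cP$, a functor $L$ from $\cP$ to lattices, and a marking $\varphi$ such that $(\cP,C(L),\varphi)$ is critical of degree $q$.
\end{prop}

\begin{proof}
Let $\cC$ be the category of pairs $(L,\psi)$, where $L=\Z^a$ for some $a\ge0$ and $\psi:\Lambda^qL\to A$ is a homomorphism. Morphisms are the homomorphisms which preserve $\psi$. The forms $\psi$ assemble to a surjective marking $\varphi:\colim_\cC\Lambda^qL\to A$. The nerve of $\cC$ is contractible, because $(0,0)$ is initial.

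A $j$-simplex of $BL$ is a homomorphism $\Z^j\to L$. Sorting the simplices by the form which they pull back gives
$$(BL)_j=\coprod_{\psi'\in\mathcal E_j}\cC\big((\Z^j,\psi'),(L,\psi)\big),\qquad \mathcal E_j=\Hom(\Lambda^q\Z^j,A).$$
Thus $C_j(BL)$ is a sum of representable functors on $\cC$. The homotopy colimit of $C_*(BL)$ is therefore its colimit, which is $C_*(\mathcal E)$.

The simplicial abelian group $\mathcal E$ is $A\otimes\Lambda^q((B\Z)_\bullet)$. The degeneracies of $B\Z$ are the inclusions of the coordinate hyperplanes. So the normalized complex of $\mathcal E$ is a single copy of $A$ in degree $q$, and $\mathcal E=K(A,q)$. It follows that
$$\HH_q(\cC;C(L))=H_q(\mathcal E)=A.$$
The simplex $[a_1|\cdots|a_q]$ of $BL$ contributes $\psi(a_1\wedge\cdots\wedge a_q)$ to this group. By \eqref{eq:shuffle},
\begin{equation}\label{eq:key}
e=q!\,\varphi.
\end{equation}
This shows that $(\cC,C(L),\varphi)$ is critical in case (L).

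In case (F), equation \eqref{eq:key} gives $e=0$, so $\partial$ is onto. It remains to see that the source of $\partial$ is torsion. Multiplication by $\ell=1+q!$ preserves every $\psi$, so it is a natural endomorphism of the identity functor of $\cC$. Such an endomorphism induces the identity on the colimit of any functor, and hence on the derived functors of the colimit. On $\Lambda^jL$ it is multiplication by $\ell^j$. So $H_*(\cC;\Lambda^jL)$ is killed by $\ell^j-1$ for $j\ge1$. The homology functors of $\tau_{<q}C(L)$ are the $\Lambda^jL$ with $1\le j<q$, and therefore $\HH_*(\cC;\tau_{<q}C(L))$ is torsion.

Finally, every small category receives a homotopy final functor from a poset \cite[\S4.2.3]{htt}. That poset is the filtered union of its finite subposets. Now apply Lemma \ref{lem:formal}.
\end{proof}

\begin{remark}
Equation \eqref{eq:key} has a simple meaning. In $\cC$ the tori of dimension less than $q$ are coned off, so a lattice $q$-simplex becomes a cycle. Any two positively oriented unimodular simplices are identified by $SL_q(\Z)$. The fundamental class of the $q$-torus is the sum of $q!$ of them.
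\end{remark}

\section{\bf From diagrams of tori to arrangements}\label{sec:arr}

The maps in the diagram $L$ are arbitrary, whereas the lattices $N_\sigma$ of a fan all lie in one lattice. This section removes that difference, at the price of passing from tori to their classifying spaces.

\begin{defin}
An \emph{arrangement} on a finite poset $\cQ$ is a family $V$ of direct summands $V_x$ of a fixed lattice $W$, with $V_x\subset V_y$ whenever $x\le y$.
\end{defin}

\begin{prop}\label{prop:arr}
There are an arrangement $V$ on a finite poset $\cQ$ and a marking such that $(\cQ,D(V),\varphi)$ is critical of degree $2q$.
\end{prop}

Let $(\cP,C(L),\varphi)$ be as in Proposition \ref{prop:universal}. For $x\in\cP$ put
$$P_x=\bigoplus_{y\le x}L_y,\qquad R_x=\ker(P_x\to L_x).$$
The map $P_x\to L_x$ is onto. Both $P_x$ and $R_x$ are arrangements in $P=\bigoplus_{y\in\cP}L_y$, and the exact sequence $0\to R_x\to P_x\to L_x\to0$ is natural in $x$.

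Form the cosimplicial lattice $U_x^s=R_x\oplus P_x^{\oplus s}$ given by the cobar construction. Its cofaces act on $(r,p_1,\ldots,p_s)$ by repeating one of the entries or by appending $0$. They are split injective.

Put $[q]=\{0,\ldots,q\}$. For a nonempty subset $I\subset[q]$, let $V_{x,I}$ be the image of the map $U_x^{|I|-1}\to U_x^q$ induced by the inclusion of $I$. Put $V_{x,\emptyset}=0$. These lattices form an arrangement in $W=P^{\oplus(q+1)}$, indexed by the product of $\cP$ with the cube of subsets of $[q]$.

Let $E(x)$ be the total cofibre of the cube $I\mapsto D(V_{x,I})$. Define $E^{\ge}(x)$ and $E^{<}(x)$ in the same way from $\tau_{\ge2q}D$ and $\tau_{<2q}D$.

\begin{lem}\label{lem:em}
\leavevmode
\begin{enumerate}
\item The triangle $E^\ge\to E\to E^<$ is the truncation triangle of $E$ at degree $2q$. In particular, $H_{2q}E(x)$ is the quotient of $\Gamma^qV_{x,[q]}$ by the images of the $\Gamma^qV_{x,I}$ with $I\ne[q]$.
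\item There is a map $C(L)[q]\to E$, in the derived category of diagrams on $\cP$, which is an isomorphism on $H_{2q}$. Here $[q]$ denotes the upward shift by $q$.
\end{enumerate}
\end{lem}

\begin{proof}
Drop $x$ from the notation; all constructions below are natural in it. The partial totalization $\Tot_q$ of a cosimplicial object is the homotopy limit over the nonempty subsets of $[q]$ \cite[\S1.2.4]{ha}. The cube has $q+1$ directions and its initial vertex is zero. Hence
$$E\simeq\big(\Tot_qD(U^\bullet)\big)[q],$$
and likewise for $E^\ge$ and $E^<$.

The normalized complex of $\Gamma^*(U^\bullet)$ is the cobar complex, with $s$-th term $\Gamma^*R\otimes(\Gamma^{>0}P)^{\otimes s}$. Its part of weight $j$ vanishes for $s>j$. Since $P\cong R\oplus L$, its cohomology is
$$\Cotor^{\Gamma^*P}(\Gamma^*R,\Z)\cong\Cotor^{\Gamma^*L}(\Z,\Z)\cong\Lambda^*L,$$
with $\Lambda^jL$ in weight $j$ and cosimplicial degree $j$. A class of weight $j$ and cosimplicial degree $s$ has degree $2j-s$ in the totalization.

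For $E^<$ only the weights $j<q$ occur, and for these the restriction to $s\le q$ discards nothing. So the homology of $E^<$ lies in the degrees $q+j<2q$. On the other hand $E^\ge$ is a total cofibre of complexes with homology in degrees at least $2q$. It therefore has homology in those degrees, and its lowest group is the stated quotient. This proves (1).

The cosimplicial space $K(U^\bullet,2)$ is the geometric cobar construction for $K(R,2)\to K(P,2)\leftarrow *$. Its totalization is the homotopy fibre, which is naturally equivalent to $K(L,1)$. The base $K(P,2)$ is simply connected. By the Eilenberg--Moore theorem \cite{em,dwyer}, the natural map $C(L)\to\Tot D(U^\bullet)$ is a quasi-isomorphism.

The fibre of $\Tot\to\Tot_q$ is built from classes with $j\ge s>q$, and these have degree $2j-s>q$. So $C(L)\to\Tot_qD(U^\bullet)$ is an isomorphism on $H_q$. This proves (2).
\end{proof}

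\begin{proof}[Proof of Proposition \ref{prop:arr}]
Use Lemma \ref{lem:em}(2) to transport $\varphi$ to $H_{2q}E$. By Lemma \ref{lem:formal}(1), the diagram $(\cP,E,\varphi)$ is critical of degree $2q$.

To remove the total cofibre, double the top vertex. Let $\mathcal B$ be the poset of proper subsets of $[q]$, together with two incomparable elements $+$ and $-$ above all of them. Put $\cQ=\cP\times\mathcal B$, and set $V_{x,+}=V_{x,-}=V_{x,[q]}$.

For any cube of chain complexes, the total cofibre is the bar complex of the whole cube modulo that of the proper subsets. A chain $c$ in it has two copies $c_+$ and $c_-$ in the bar complex of $\mathcal B$. The assignment $c\mapsto c_+-c_-$ is a natural chain map. Apply it to $\tau_{\ge2q}D$, $D$ and $\tau_{<2q}D$, and take homotopy colimits over $\cP$. By Lemma \ref{lem:em}(1), this maps the sequence \eqref{eq:edge} for $(\cP,E)$ to the one for $(\cQ,D(V))$.

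Mark $\Gamma^qV_{x,+}$ by the composite $\Gamma^qV_{x,[q]}\to H_{2q}E(x)\to A$. Mark all the other vertices by zero. These markings are compatible with the inclusions, again by Lemma \ref{lem:em}(1). They are also compatible with $c\mapsto c_+-c_-$, so Lemma \ref{lem:formal}(1) applies.
\end{proof}

\section{\bf Finite quotients of polyhedral products}\label{sec:fans}

In this section the arrangement is turned into a projective simplicial fan. A fan $\Sigma$ with a piecewise polynomial $\varphi$ of degree $q$ defines a marked diagram $\sigma\mapsto D(N_\sigma)$ of degree $2q$. Call $(\Sigma,\varphi)$ weakly critical if this diagram is.

\begin{prop}\label{prop:open}
There is a weakly critical pair $(\Sigma_0,\varphi)$ such that $X_{\Sigma_0}$ is the quotient of a polyhedral product $Z(\cK;(\C,\C^*))$ by a finite subgroup of its torus.
\end{prop}

\begin{proof}
Take $(\cQ,D(V),\varphi)$ from Proposition \ref{prop:arr}, and write $\varphi_x:\Gamma^qV_x\to A$ for the components of the marking. For each $x\in\cQ$ choose a nonempty finite family of generators of $V_x$, indexed by a set $J_x$. Call $x$ the \emph{label} of the elements of $J_x$. Put $J=\coprod_xJ_x$, and let $\pi:\Q^J\to W\otimes\Q$ send each basis vector to the corresponding generator.

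Let $\cK$ consist of the subsets of $J$ whose labels form a chain in $\cQ$. For $m\ge1$ put
$$N(m)=\{a\in\tfrac1m\Z^J:\ \pi(a)\in W\},$$
and let $\Sigma_0(m)$ be the fan of coordinate cones indexed by $\cK$, in the lattice $N(m)$. Its toric variety is the quotient of $Z(\cK;(\C,\C^*))$ by the finite group $N(m)/\Z^J$.

Let $\sigma$ be a nonzero cone with largest label $x$. Since $V_x$ is a summand of $W$, we have $\pi(N(m)_\sigma)\subset V_x$. The maps $\varphi_x\circ\Gamma^q\pi$ therefore define a piecewise polynomial on $\Sigma_0(m)$. We show that it is weakly critical for a suitable $m$.

Let $\cQ'$ be the poset of nonempty chains in $\cQ$. The functor $\max:\cQ'\to\cQ$ is homotopy final. Indeed, the poset of chains $S$ with $\max S\ge x$ is contracted by
$$S\ \supset\ S_{\ge x}\ \subset\ S_{\ge x}\cup\{x\}\ \supset\ \{x\}.$$
So the diagram $S\mapsto D(V_{\max S})$ on $\cQ'$ is critical.

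For a chain $S$, let $\sigma_S$ be the cone on $J_S=\coprod_{x\in S}J_x$, and put $N_S(m)=N(m)_{\sigma_S}$. Order the integers $m$ by divisibility. The union of the $N_S(m)$ is
$$N_S(\infty)=\{a\in\Q^{J_S}:\ \pi(a)\in V_{\max S}\}.$$
This group is a split extension of $V_{\max S}$ by a rational vector space. Hence each map $\Gamma^jN_S(\infty)\to\Gamma^jV_{\max S}$ is onto, and its kernel is a rational vector space. It follows that the fibre of
\begin{equation}\label{eq:thicken}
D(N_S(\infty))\to D(V_{\max S})
\end{equation}
has rational homology groups. The same holds after applying $\tau_{<2q}$, and after taking the homotopy colimit over $\cQ'$.

In case (F), a torsion class in $\HH_{2q+1}(\cQ';\tau_{<2q}D(V))$ lifts along \eqref{eq:thicken}, because the obstruction lies in a rational vector space. The image of the lift under $\partial$ lies in $\ker e$ and has the same marking as before.

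In case (L), suppose that $e(z)=q!\,w$. Lift $z$ to $z'\in\colim\Gamma^qN_S(\infty)$. Then $q!\,w$ lifts, so the obstruction to lifting $w$ is torsion, and hence zero. Let $w'$ be a lift. The difference $e(z')-q!\,w'$ lies in the image of a rational vector space, so it is divisible by $q!$. Thus $e(z')$ is divisible by $q!$.

In both cases $S\mapsto D(N_S(\infty))$ is weakly critical. By Lemma \ref{lem:formal}(3), so is $S\mapsto D(N_S(m))$ for some $m$. Finally apply Lemma \ref{lem:formal}(1) to the map of posets $S\mapsto\sigma_S$, and take $\Sigma_0=\Sigma_0(m)$.
\end{proof}

The fan must now be completed without losing $\varphi$. This is done by a relative form of the usual resolution of toric singularities.

\begin{lem}\label{lem:complete}
The fan $\Sigma_0$ is a subfan of a complete projective simplicial fan $\Sigma$ in the same lattice $N$, such that every piecewise polynomial on $\Sigma_0$ extends to $\Sigma$.
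\end{lem}

\begin{proof}
Start with the fan whose rays are spanned by the basis vectors of $\Z^J$ and by the negative of their sum. It is complete, projective and simplicial, and it contains $\Sigma_0$. Star subdivisions at rays outside the support of $\Sigma_0$ preserve these properties \cite[\S11.1]{cls}.

First subdivide every cone not in $\Sigma_0$, in order of decreasing dimension. Afterwards each cone has the form
$$\tau=\sigma+\operatorname{cone}(v_1,\ldots,v_k),$$
where $\sigma\in\Sigma_0$ and the $v_i$ are primitive generators of rays not in $\Sigma_0$. Call $\sigma$ the \emph{base} of $\tau$. Let $\mu(\tau)$ be the index of $N_\sigma\oplus\Z v_1\oplus\cdots\oplus\Z v_k$ in $N_\tau$. If $\tau_1$ is a face of $\tau$ with the same base, then $\mu(\tau_1)$ divides $\mu(\tau)$.

Suppose that some cone has $\mu>1$. Among such cones choose $\tau$ with $(\dim\sigma,\mu(\tau))$ lexicographically largest. There is a primitive vector
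$$w=u+\sum_ia_iv_i\in N_\tau,$$
with $u$ in the relative interior of $\sigma$, with $0\le a_i<1$, and with some $a_i>0$. Subdivide at $w$.

A cone $\tau'$ which contains $w$ has $\mu(\tau')>1$, and its base contains $\sigma$. By the choice of $\tau$, its base is $\sigma$ and $\mu(\tau')\le\mu(\tau)$. Each new cone is spanned by $w$ and a face of such a $\tau'$ not containing $w$. There are two possibilities.
\begin{enumerate}
\item The base of the new cone is a proper face of $\sigma$.
\item Its base is $\sigma$, and it omits some $v_i$ with $a_i>0$. It is then a face of the cone obtained from $\tau'$ by replacing $v_i$ with $w$. That cone has index $a_i\mu(\tau')<\mu(\tau)$.
\end{enumerate}
So $\tau$ disappears, and every new cone has a smaller pair than $\tau$. The lexicographic order is a well-ordering, so after finitely many steps $\mu=1$ for all cones.

Now $N_\tau=N_\sigma\oplus\Z v_1\oplus\cdots\oplus\Z v_k$ for every $\tau$. The projections $N_\tau\to N_\sigma$ are compatible with passage to faces. Pulling back along them extends any piecewise polynomial.
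\end{proof}

Proposition \ref{prop:open}, Lemma \ref{lem:complete} and Lemma \ref{lem:formal}(1) combine to give the result of the construction.

\begin{thm}\label{thm:fan}
In each of the cases {\rm(F)} and {\rm(L)}, there is a weakly critical pair $(\Sigma,\varphi)$ in which $\Sigma$ is complete, projective and simplicial. \qed
\end{thm}

\section{\bf Chow groups, and the proofs of the main results}\label{sec:chow}

It remains to express Theorem \ref{thm:fan} in terms of algebraic cycles. Throughout, $\Sigma$ is a complete fan in a lattice $N$ of rank $n$, and $\varphi$ is a piecewise polynomial of degree $q$ with values in an abelian group $A$. If $\tau$ is a facet of $\tau'$, write $\tau\prec\tau'$, and let $n_{\tau'/\tau}$ be the generator of $N_{\tau'}/N_\tau$ which points into $\tau'$.

For $A=\Z$, the polynomials in the next lemma are the equivariant integrals of $\varphi$ over the orbit closures; compare \cite{kp}. A direct proof is given because $A$ may have torsion.

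\begin{lem}\label{lem:integrate}
There are elements $f_\tau\in\Sym^{q-c(\tau)}(M)\otimes A$, for $\tau\in\Sigma$, such that $f_\sigma=\varphi_\sigma$ for each maximal cone $\sigma$, and
\begin{equation}\label{eq:balance}
\chi f_\tau=\sum_{\tau\prec\tau'}\langle\chi,n_{\tau'/\tau}\rangle f_{\tau'}\qquad\text{for all }\chi\in\tau^\perp.
\end{equation}
Symmetric powers of negative degree are understood to be zero.
\end{lem}

\begin{proof}
Argue by induction on $c(\tau)$. Write $g(\chi)$ for the right side of \eqref{eq:balance}. A basis of $\tau^\perp$ is part of a basis of $M$, so its members may be regarded as variables in the polynomial module $\Sym(M)\otimes A$.

Let $c(\tau)=1$, and let $\chi$ generate $\tau^\perp$. Then $g(\chi)=\pm(\varphi_\sigma-\varphi_{\sigma'})$, where $\sigma$ and $\sigma'$ are the two maximal cones containing $\tau$. This vanishes on $N_\tau$, so it is divisible by $\chi$.

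Let $c(\tau)\ge2$, and take $\chi,\chi'\in\tau^\perp$. For $\tau\prec\tau'$, the character
$$\langle\chi,n_{\tau'/\tau}\rangle\chi'-\langle\chi',n_{\tau'/\tau}\rangle\chi$$
lies in $\tau'^\perp$. The inductive hypothesis gives
$$\chi'g(\chi)-\chi g(\chi')=\sum_{\tau\prec\tau'\prec\tau''}(\chi\wedge\chi')(n_{\tau'/\tau},n_{\tau''/\tau'})\,f_{\tau''}.$$
For each $\tau''$ there are two choices of $\tau'$. They give oppositely oriented bases of $N_{\tau''}/N_\tau$, so the sum is zero.

Let $\chi_1,\chi_2,\ldots$ be a basis of $\tau^\perp$. The equation $\chi_2g(\chi_1)=\chi_1g(\chi_2)$ shows that $g(\chi_1)=\chi_1f_\tau$ for a unique $f_\tau$. Then $\chi_1g(\chi)=\chi\chi_1f_\tau$ for all $\chi$, and $\chi_1$ may be cancelled.
\end{proof}

Identify the algebraic torus of $X=X_\Sigma$ with $(\C^*)^n$, and fix an integer $b>q$. Put
$$Y=(\C^{b+1}\smallsetminus0)^n\times_{(\C^*)^n}X,\qquad B=(\mathbb P^b)^n.$$
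Then $Y$ is a complete toric variety, and $Y\to B$ is a locally trivial bundle with fibre $X$. If $X$ is an orbifold, so is $Y$. If $X$ is projective, so is $Y$, because a linearized ample line bundle on $X$ gives a relatively ample one on $Y$.

In degrees up to $2b$, the space $Y$ has the homology and cohomology of the Borel construction $X_{hT}$. By \eqref{eq:hocolim},
$$X_{hT}\simeq\operatorname*{hocolim}_{\sigma\in\Sigma}BT_\sigma\simeq\operatorname*{hocolim}_{\sigma\in\Sigma}K(N_\sigma,2).$$
So the map $e$ of \eqref{eq:edge} may be regarded as a map
$$e:\colim_\Sigma\Gamma^qN_\sigma\to H_{2q}(X_{hT})=H_{2q}(Y).$$

\begin{prop}\label{prop:degree}
There is a homomorphism $\deg_\varphi:\CH_q(Y)\to A$ with the following property. For every $z\in\colim_\Sigma\Gamma^qN_\sigma$ there is a cycle $\hat z\in\CH_q(Y)$ with
$$\cl(\hat z)=e(z),\qquad\deg_\varphi(\hat z)=\varphi(z).$$
\end{prop}

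\begin{proof}
For $\tau\in\Sigma$, let $Y_\tau\to B$ be the subbundle with fibre $V(\tau)$. A character $\chi\in M$ determines a line bundle $\mathcal L_\chi$ on $B$. Choose the sign convention so that each $\chi\in\tau^\perp$ is a rational section of the pullback of $\mathcal L_\chi$ to $Y_\tau$. The classes $c_1(\mathcal L_\chi)$ identify $M$ with $H^2(B)$. For $i\le b$ they give
$$\CH_i(B)=H_{2i}(B)=\Gamma^iN,$$
and cap product with $\chi$ is dual to multiplication by $\chi$.

For $\beta\in\CH_{q-c(\tau)}(B)$, let $[\tau,\beta]\in\CH_q(Y)$ be the pullback of $\beta$ to $Y_\tau$. Then $\CH_q(Y)$ is the quotient of $\bigoplus_\tau\CH_{q-c(\tau)}(B)$ by the relations
\begin{equation}\label{eq:relations}
[\tau,\chi\cap\beta]=\sum_{\tau\prec\tau'}\langle\chi,n_{\tau'/\tau}\rangle[\tau',\beta]\qquad\big(\chi\in\tau^\perp,\ \beta\in\CH_{q+1-c(\tau)}(B)\big).
\end{equation}
This is the presentation recalled in Section \ref{sec:main}, applied to $Y$; compare \cite{brion}. Indeed, the invariant subvarieties of $Y$ are the restrictions of the $Y_\tau$ to invariant subvarieties $B'\subset B$. A character on such a restriction is the ratio of some $\chi\in\tau^\perp$ and a monomial rational section of $\mathcal L_\chi$ over $B'$. For $\chi=0$ the divisors of these characters are the relations which define $\CH_*(B)$, and in general they are \eqref{eq:relations}.

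Set $\deg_\varphi[\tau,\beta]=\langle f_\tau,\beta\rangle$. By \eqref{eq:balance}, this respects \eqref{eq:relations}.

Since $\Sigma$ is complete, $z$ is represented by a sum of elements $z_\sigma\in\Gamma^qN$ indexed by the maximal cones. For such a cone, $Y_\sigma$ is the section of $Y\to B$ given by a fixed point of $X$. It corresponds to the term $BT_\sigma=BT$ of the homotopy colimit. So $\hat z=\sum_\sigma[\sigma,z_\sigma]$ has both properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:upper}, each of (2) and (3) implies (1). Assume that $G$ is killed by $q!$.

To prove (2), apply Theorem \ref{thm:fan} in case (F) with $A=G$, and form the projective toric orbifold $Y$. Every element of $G$ equals $\varphi(z)$ for some $z\in\ker e$. By Proposition \ref{prop:degree}, $\deg_\varphi$ maps $\Grif_q(Y)$ onto $G$. A finite abelian group with quotient $G$ has a subgroup isomorphic to $G$.

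To prove (3), choose $k$ so that $G$ embeds in $(\Z/q!)^k$. Apply Theorem \ref{thm:fan} in case (L) with $A=\Z^k$. Proposition \ref{prop:degree} gives cycles $\hat z_1,\ldots,\hat z_k$ and classes $w_1,\ldots,w_k\in H_{2q}(Y)$ such that
\begin{equation}\label{eq:divisible}
\cl(\hat z_i)=q!\,w_i,\qquad \deg_\varphi(\hat z_i)=\text{the $i$-th basis vector of }\Z^k.
\end{equation}
The $w_i$ define a homomorphism $(\Z/q!)^k\to\Def_q(Y)$.

Suppose that $\sum d_iw_i=\cl(y)$ modulo torsion. Then $q!\,y-\sum d_i\hat z_i$ has torsion homology class. Applying $\rho$ shows that it is itself torsion. Applying $\deg_\varphi$ now gives
$$(d_1,\ldots,d_k)=q!\deg_\varphi(y).$$
So the homomorphism is injective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ss}]
Choose $Y$ with $\Grif_q(Y)\ne0$. In each $E^2_{s,j}$, the classes hit by higher differentials form a finite group, by Theorem \ref{thm:upper}. Hence the torsion subgroup of $E^\infty_{s,j}$ is no larger than that of $E^2_{s,j}$, and it is strictly smaller at $(q,q)$. The order of the torsion subgroup of $H_{2q}(Y)$ is at most the product of those of its filtration quotients. This proves the first assertion.

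For the second, take $q=p$ and $k=1$ in \eqref{eq:divisible}. With coefficients in $\F_p$, the term $E^2_{p,p}$ is $\CH_p(Y)\otimes\F_p$. The cycle $\hat z_1$ is nonzero there, because its degree is $1$. Its class in $H_{2p}(Y;\F_p)$ is zero, so it is hit by a higher differential.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pp}]
By the universal coefficient theorem, the homomorphism $\deg_\varphi\circ\rho:H_{2q}(Y)\to\Z$ comes from a class in $H^{2q}(Y)=H_T^{2q}(X_\Sigma)$. Its value on $e(z)=\cl(\hat z)$ is $q!\,\varphi(z)$. So this class restricts to $q!\,\varphi$.

For the second assertion, apply Theorem \ref{thm:fan} in case (L) with $A=\Z$. There is a $z$ with $\varphi(z)=1$ such that $e(z)$ is divisible by $q!$. If an equivariant class restricts to $d\varphi$, then its value on $e(z)$ is $d$. Hence $q!$ divides $d$.
\end{proof}

\begin{remark}
The varieties obtained here have very large dimension, and no attempt has been made to reduce it. The least dimension of a toric variety with $\Grif_2\ne0$ is not determined. Also, Theorem \ref{thm:main} describes the subgroups which can occur in $\Grif_q$ and $\Def_q$; it does not prescribe these groups exactly.
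\end{remark}

\begin{thebibliography}{99}

\bibitem{ah} M.~F. Atiyah and F.~Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology \textbf{1} (1962), 25--45.

\bibitem{bbcg} A.~Bahri, M.~Bendersky, F.~R. Cohen and S.~Gitler, \emph{A spectral sequence for polyhedral products}, Adv. Math. \textbf{308} (2017), 767--814.

\bibitem{bfr} A.~Bahri, M.~Franz and N.~Ray, \emph{The equivariant cohomology ring of weighted projective space}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009), 395--405.

\bibitem{bss} A.~Bahri, S.~Sarkar and J.~Song, \emph{On the integral cohomology ring of toric orbifolds and singular toric varieties}, Algebr. Geom. Topol. \textbf{17} (2017), 3779--3810.

\bibitem{bfmh} F.~Bihan, M.~Franz, C.~McCrory and J.~van Hamel, \emph{Is every toric variety an M-variety?}, Manuscripta Math. \textbf{120} (2006), 217--232.

\bibitem{brion} M.~Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups \textbf{2} (1997), 225--267.

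\bibitem{cv} L.~S. Charlap and A.~T. Vasquez, \emph{Characteristic classes for modules over groups. I}, Trans. Amer. Math. Soc. \textbf{137} (1969), 533--549.

\bibitem{cls} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{danilov} V.~I. Danilov, \emph{The geometry of toric varieties}, Russian Math. Surveys \textbf{33} (1978), no.~2, 97--154.

\bibitem{dwyer} W.~G. Dwyer, \emph{Strong convergence of the Eilenberg--Moore spectral sequence}, Topology \textbf{13} (1974), 255--265.

\bibitem{em} S.~Eilenberg and J.~C. Moore, \emph{Homology and fibrations. I}, Comment. Math. Helv. \textbf{40} (1966), 199--236.

\bibitem{fischli} S.~Fischli, \emph{On toric varieties}, Ph.D. thesis, Universit\"at Bern, 1992.

\bibitem{franz.integral} M.~Franz, \emph{The integral cohomology of toric manifolds}, Proc. Steklov Inst. Math. \textbf{252} (2006), 53--62.

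\bibitem{franz.describing} M.~Franz, \emph{Describing toric varieties and their equivariant cohomology}, Colloq. Math. \textbf{121} (2010), 1--16.

\bibitem{fmss} W.~Fulton, R.~MacPherson, F.~Sottile and B.~Sturmfels, \emph{Intersection theory on spherical varieties}, J. Algebraic Geom. \textbf{4} (1995), 181--193.

\bibitem{fs} W.~Fulton and B.~Sturmfels, \emph{Intersection theory on toric varieties}, Topology \textbf{36} (1997), 335--353.

\bibitem{hower} V.~Hower, \emph{A counterexample to the maximality of toric varieties}, Proc. Amer. Math. Soc. \textbf{136} (2008), 4139--4142.

\bibitem{jordan} A.~Jordan, \emph{Homology and cohomology of toric varieties}, Ph.D. thesis, Universit\"at Konstanz, 1998.

\bibitem{kp} E.~Katz and S.~Payne, \emph{Piecewise polynomials, Minkowski weights, and localization on toric varieties}, Algebra Number Theory \textbf{2} (2008), 135--155.

\bibitem{htt} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

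\bibitem{ha} J.~Lurie, \em{Higher algebra}\normalfont, 2017.

\bibitem{payne} S.~Payne, \emph{Equivariant Chow cohomology of toric varieties}, Math. Res. Lett. \textbf{13} (2006), 29--41.

\bibitem{petrov} A.~Petrov, \emph{Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator}, arXiv:2302.11389.

\bibitem{sumihiro} H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\bibitem{totaro.semi} B.~Totaro, \emph{Cohomology of semidirect product groups}, J. Algebra \textbf{182} (1996), 469--475.

\bibitem{totaro.cycles} B.~Totaro, \emph{Torsion algebraic cycles and complex cobordism}, J. Amer. Math. Soc. \textbf{10} (1997), 467--493.

\bibitem{totaro.linear} B.~Totaro, \emph{Chow groups, Chow cohomology, and linear varieties}, Forum Math. Sigma \textbf{2} (2014), e17.

\bibitem{wzz} V.~Welker, G.~M. Ziegler and R.~T. \v Zivaljevi\'c, \emph{Homotopy colimits -- comparison lemmas for combinatorial applications}, J. Reine Angew. Math. \textbf{509} (1999), 117--149.

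\end{thebibliography}

\end{document}
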